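\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\oram}{r_{odd}}

\title{Odd Ramsey numbers of multipartite graphs and hypergraphs:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For hypergraphs $G$ and $H$, the \emph{odd Ramsey number} $\oram(G,H)$ is the least size of a palette with which the edges of $G$ can be colored so that in each copy of $H$ some color occurs an odd number of times. Crawford, Heath, Henderschedt, Schwieder, and Zerbib used conflict-free hypergraph matchings to show that $\oram(K_{n,n},K_{2,t})=\frac nt+o(n)$ for every $t\ge2$ and that $\oram(\cK^{(k)}_{n,\dots,n},\cK_{1,\dots,1,2,2})=\frac n2+o(n)$ for every $k\ge2$. We give short, self-contained proofs of both results. The first uses nothing beyond the inequalities of Markov and Chebyshev. The second is an explicit construction.
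\end{abstract}

\section{Introduction}

The \emph{generalized Ramsey problem} of Erd\H{o}s and Shelah, studied systematically by Erd\H{o}s and Gy\'arf\'as \cite{EG}, asks how few colors suffice for the edges of a host graph $G$ if each copy of $H$ must see a prescribed number of colors. In its parity version, each copy of $H$ must instead \emph{have an odd color class}, meaning that some color appears on an odd number of its edges. The least number of colors for which this is possible is the \emph{odd Ramsey number} $\oram(G,H)$.

The parameter comes from Alon's work on graph-codes \cite{Alon}, where such colorings of $K_n$ are used to build large codes. For the host graph $K_n$, see \cite{BHZ} for the case $H=K_5$ and \cite{BDLP} for complete bipartite $H$. For a bipartite host, Bennett, Heath, and Zerbib \cite{BHZ} proved that $\oram(K_{n,n},K_{2,2})=\frac n2+o(n)$. Following Joos and Mubayi \cite{JM}, they applied the \emph{conflict-free hypergraph matching method} of Glock, Joos, Kim, K\"uhn, and Lichev \cite{GJKKL} and of Delcourt and Postle \cite{DP}. Crawford, Heath, Henderschedt, Schwieder, and Zerbib \cite{CHHSZ} then obtained two extensions.

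\begin{theorem}[\cite{CHHSZ}]\label{thm:graph}
Fix an integer $t\ge2$. Then
\[\oram(K_{n,n},K_{2,t})=\frac nt+o(n).\]
\end{theorem}

\begin{theorem}[\cite{CHHSZ}]\label{thm:hyper}
Fix an integer $k\ge2$. Then
\[\oram\left(\cK^{(k)}_{n,\dots,n},\cK_{1,\dots,1,2,2}\right)=\frac n2+o(n).\]
\end{theorem}

Here $\cK$ denotes a complete $k$-partite $k$-uniform hypergraph with the indicated part sizes. In \cite{CHHSZ}, each upper bound is deduced from the Tripartite Matching Theorem of Joos, Mubayi, and Smith \cite{JMS}, by checking eleven conditions on an auxiliary hypergraph and two conflict systems. This paper proves both theorems from scratch, with no matching theorem, nibble, or local lemma. The method of \cite{CHHSZ} also yields a power saving in the error term, whereas ours gives the stated $o(n)$.

For Theorem \ref{thm:graph}, we color almost all edges using a locally sparse partial Steiner system, and then finish by a deterministic recoloring. The recoloring needs to know only that few edges are left, so no pseudorandom properties have to be carried over from the first stage. For Theorem \ref{thm:hyper}, we start from a coloring of constant size that has some bad copies, and we destroy each of them with one extra affine coordinate.

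Several ingredients come from earlier work. The lower bounds, and the use of monochromatic copies of $K_{t+1,t+1}$ minus a perfect matching, are from \cite{CHHSZ}. Lemma \ref{lem:tiles} is a variant of the existence of approximate Steiner systems of high girth \cite{BW,DP,GJKKL,GKLO}, and as in those papers we forbid minimal dense configurations. Locally sparse hypergraphs were linked to generalized Ramsey numbers in, e.g., \cite{BCD}. Random sampling to remove short cycles is used in \cite{DP,DLR}, and the analysis of greedy packing on a tree goes back to Spencer \cite{Spencer}. The acceptance rule in Lemma \ref{lem:greedy} is borrowed from online matching \cite{EFGT}; see \cite{KLSST,MMN} for related arguments on sampled, locally tree-like graphs. Products of colorings in which different factors exclude different configurations are standard, see e.g., \cite{Mubayi}.

Section \ref{sec:greedy} contains our only tool, a greedy selection lemma. We prove Theorem \ref{thm:graph} in Section \ref{sec:graph}. Section \ref{sec:hyper}, whose construction can be read on its own, proves Theorem \ref{thm:hyper}.

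\section{The Greedy Selection Lemma}\label{sec:greedy}

Let $V$ be a finite set with two families of subsets, called \emph{cliques} and \emph{conflicts}. Members of either family are \emph{constraints}. A set $I\subseteq V$ is \emph{admissible} if it has at most one element in each clique and contains no conflict. Two elements are \emph{neighbors} if they lie in a common constraint. The \emph{incidence graph} is the bipartite graph joining each element to the constraints that contain it.

\begin{lemma}\label{lem:greedy}
Let $p\in(0,1)$ and let $\Delta$ be a positive integer. Suppose that
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} every element has fewer than $\Delta$ neighbors;
\item\label{L2} the incidence graph has no cycle of length at most $4\Delta$;
\item\label{L3} every clique has size at most $1/p$, and every $v\in V$ satisfies
\[\prod_{\text{cliques }C\ni v}\bigl(1-p|C|\bigr)\prod_{\text{conflicts }F\ni v}\bigl(1-p^{|F|-1}\bigr)\ge p.\]
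\end{enumerate}
Then there is an admissible set of size at least $p|V|$.
\end{lemma}

\begin{proof}
By \ref{L1}, we can give each element a \emph{rank} in $\{1,\dots,\Delta\}$ so that neighbors have different ranks. Start with $I=\emptyset$ and visit the elements in a fixed order of nondecreasing rank. When $v$ is visited, a clique $C\ni v$ \emph{blocks} $v$ if $C\cap I\ne\emptyset$, and a conflict $F\ni v$ \emph{blocks} $v$ if $F\setminus\{v\}\subseteq I$. Let $\pi_v$ be the unconditional probability that nothing blocks $v$. Toss an independent coin with success probability $p/\pi_v$, and add $v$ to $I$ if the coin succeeds and nothing blocks $v$. Then $I$ is admissible and contains each element with probability exactly $p$, which proves the lemma. It remains to show that the coins exist, that is, $\pi_v\ge p$. By induction, assume this for all elements visited before $v$.

A conflict can block only its element of highest rank. Accordingly, define a \emph{step} from $u$ to be a path $u,E,w$ in the incidence graph, where $w$ has lower rank than $u$, and $E$ is either a clique or a conflict in which $u$ has the highest rank. Whether $u\in I$ is determined by the coins of $u$ and of the elements reachable from $u$ by sequences of steps. Each such sequence has fewer than $\Delta$ steps.

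By \ref{L2}, the ball of radius $2\Delta$ around $v$ in the incidence graph is a tree, which we root at $v$. A sequence of steps from $v$ never returns to $v$, so it stays in the branch of its first constraint. Hence the events ``$E$ blocks $v$,'' for the constraints $E\ni v$, depend on disjoint sets of coins and are independent.

A clique $C$ blocks $v$ with probability at most $p|C|$. If $F$ is a conflict in which $v$ has the highest rank, then only steps from $v$ pass through $F$. The events $u\in I$, for $u\in F\setminus\{v\}$, are therefore determined by disjoint subtrees, and $F$ blocks $v$ with probability $p^{|F|-1}$. Now \ref{L3} gives $\pi_v\ge p$.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:graph}

We view the edges of $K_{n,n}$ as the \emph{cells} of an $n\times n$ array. A \emph{line} is a row or a column.

First we recall the lower bound from \cite{CHHSZ}. If at most $n/t$ colors are used, then by convexity each row contains at least $n(t-1)/2$ pairs of equally colored cells. The total over all rows exceeds $(t-1)\binom n2$, so some two columns agree in $t$ rows. These $2t$ cells form a $K_{2,t}$ with no odd color class. Thus $\oram(K_{n,n},K_{2,t})>n/t$.

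For the upper bound we work with partial colorings $c$, and call uncolored cells \emph{empty}. The \emph{link} of two distinct rows $x,x'$ is the multigraph whose vertices are the colors and which has an edge joining $c(x,y)$ to $c(x',y)$ for each column $y$ in which both cells are colored. The link of two columns is defined in the same way. A loop contributes $2$ to the degree, and two parallel edges form a cycle of length $2$.

\begin{definition}
A partial coloring is \emph{good} if no color occurs more than $t$ times in a line, and every link has at most $t-1$ loops and no cycle of length between $2$ and $t$.
\end{definition}

A colored $K_{2,t}$ with no odd color class gives $t$ edges of a link that form a subgraph with all degrees even. This subgraph decomposes into loops and cycles, so it cannot occur in a good coloring. It therefore suffices to find a good coloring with $n/t+o(n)$ colors and no empty cell.

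\subsection{Coloring almost all cells}

Let $N_1$ be a set of $\lceil n/t\rceil$ colors, disjoint from $[n]$. We call the elements of $[n]\cup N_1$ \emph{points}. A \emph{tile} is a set of $t+2$ points, exactly one of which is a color. For a set $S$ of tiles, put
\[\rho(S)=\Bigl|\bigcup_{T\in S}T\Bigr|-t|S|,\]
and call $S$ \emph{tight} if $\rho(S)=2$. Counting the contribution of each point gives
\begin{equation}\label{eq:sub}
\rho(S\cup S')+\rho(S\cap S')\le\rho(S)+\rho(S').
\end{equation}

\begin{lemma}\label{lem:tiles}
There is a set $\cM$ of at least $(1-o(1))\frac{n^2}{t(t+1)}$ tiles such that $\rho(S)\ge3$ for every $S\subseteq\cM$ with $2\le|S|\le2t$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$. Choose integer constants $A$, $K$, $\Delta$ in this order, each large in terms of $t$, $\varepsilon$, and the previous ones, and let $n\to\infty$. Put $b=\binom{t+2}2$ and $d=n^t/t!$. Two elements of $[n]$ lie in $\binom{n-2}{t-1}|N_1|$ tiles, while an element of $[n]$ and a color lie in $\binom{n-1}t$ tiles. Both numbers are $(1+o(1))d$.

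\medskip
\noindent\textbf{Step 1: Sampling.} Sample each tile independently with probability $K/d$. The expected number of sampled tiles is $(1+o(1))\frac{Kn^2}{t(t+1)}$. Discard a sampled tile $T$ if
\begin{enumerate}[label=(\alph*)]
\item some pair of points of $T$ lies in more than $(1+\varepsilon)K$ sampled tiles; or
\item $\sum_S K^{1-|S|}>A$, where $S$ ranges over the tight sets of sampled tiles with $T\in S$ and $3\le|S|\le2t$; or
\item $T$ belongs to a set $S$ of at most $4t\Delta$ sampled tiles with $\rho(S)\le1$.
\end{enumerate}
Condition on $T$ being sampled. The number of other sampled tiles through a given pair in $T$ is binomial with mean $K+o(1)$, so (a) has probability at most $\varepsilon$ by Chebyshev's inequality. A tight set of $j$ tiles containing $T$ has $t(j-1)$ points outside $T$, so for $j\le 2t$ there are $O_t(d^{j-1})$ such sets. Thus the sum in (b) has expectation $O_t(1)$, independently of $K$, and (b) has probability at most $\varepsilon$ by Markov's inequality.

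For fixed $j$, there are $O(n^{tj+1})$ sets of $j$ tiles with $\rho\le1$, and each is sampled with probability $O(n^{-tj})$. So (c) discards $O(n)$ tiles in expectation. We may therefore fix an outcome in which the set $V$ of remaining tiles satisfies
\[|V|\ge(1-2\varepsilon-o(1))\frac{Kn^2}{t(t+1)}.\]

For each pair of points, let the tiles of $V$ containing it be a clique. Let the conflicts be the tight sets $F\subseteq V$ with $3\le|F|\le2t$ that have no tight proper subset of size at least $2$.

\medskip
\noindent\textbf{Step 2: There are no short cycles.} By (c), every nonempty set of at most $4t\Delta$ tiles of $V$ has $\rho\ge2$. In particular, any two tiles of a clique form a tight set. Moreover, \eqref{eq:sub} implies the following.
\begin{itemize}
\item[$(*)$] If $S,S'\subseteq V$ are tight, $S\cap S'\neq\emptyset$, and $|S\cup S'|\le4t\Delta$, then $S\cup S'$ and $S\cap S'$ are tight.
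\end{itemize}
Suppose that \ref{L2} fails, and let $T_1,E_1,T_2,\dots,T_\ell,E_\ell$ be a shortest cycle of the incidence graph, so $2\le\ell\le2\Delta$.

Assume first that all the $E_i$ are cliques. They come from distinct pairs of points $P_1,\dots,P_\ell$. Each of $T_2,\dots,T_{\ell-1}$ has at least two points in earlier tiles, and $T_\ell$ has at least three, namely those of $P_{\ell-1}\cup P_\ell$. Hence $\rho(\{T_1,\dots,T_\ell\})\le1$, a contradiction.

So we may assume that $E_\ell$ is a conflict. For $i<\ell$, let $E_i'=E_i$ if $E_i$ is a conflict, and $E_i'=\{T_i,T_{i+1}\}$ otherwise. These sets and $E_\ell$ are tight and involve at most $2t\ell\le4t\Delta$ tiles. By repeated use of $(*)$, the set $U=E_1'\cup\dots\cup E_{\ell-1}'$ is tight, and so is $U\cap E_\ell$. The latter contains $T_1$ and $T_\ell$, so the minimality of conflicts gives $E_\ell\subseteq U$.

If $\ell=2$, then $E_1$ is a conflict properly containing the conflict $E_2$, which is impossible. If $\ell\ge3$, take $T\in E_\ell\setminus\{T_1,T_\ell\}$ and $i<\ell$ with $T\in E_i$. Either $T$ is on the cycle, and $E_\ell T$ is a chord, or the path $E_\ell,T,E_i$ and the shorter arc between its ends form a cycle of length at most $\ell+2<2\ell$. Both contradict the choice of the cycle. This proves \ref{L2}.

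\medskip
\noindent\textbf{Step 3: Selecting the tiles.} By (a) and (b), each tile has at most $2bK+2tAK^{2t-1}<\Delta$ neighbors, which is \ref{L1}. Put $p=(1-2\varepsilon)/K$. Each tile lies in at most $b$ cliques, and $1-p|C|\ge\varepsilon$ for every clique $C$. By (b) and the inequality $1-x\ge e^{-2x}$ for $0\le x\le1/2$, the product in \ref{L3} is at least $\varepsilon^be^{-2A}\ge1/K\ge p$.

Lemma \ref{lem:greedy} now gives an admissible set $\cM\subseteq V$ of size at least $((1-2\varepsilon)^2-o(1))\frac{n^2}{t(t+1)}$. It has no tight subset of size between $2$ and $2t$, since a smallest one would be a conflict or two tiles of a clique. So all subsets of these sizes have $\rho\ge3$. As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:partial}
There is a good partial coloring with colors from $N_1$ and $o(n^2)$ empty cells.
\end{lemma}

\begin{proof}
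Take $\cM$ from Lemma \ref{lem:tiles}. No two of its tiles share two points. For $x\ne y$, give the cell $(x,y)$ the color $a$ if $\{x,y,a\}$ lies in a tile of $\cM$, and say that this tile \emph{owns} the cell. Each tile owns $t(t+1)$ cells, so $o(n^2)$ cells are empty. The coloring is symmetric, so we need only check rows.

At most one tile contains both $x$ and $a$, so $a$ occurs at most $t$ times in row $x$. If $c(x,y)=c(x',y)=a$ with $x\neq x'$, then the tile containing $y$ and $a$ also contains $x$ and $x'$. Only one tile contains $x$ and $x'$, and it leaves $t-1$ choices for $y$. So every link has at most $t-1$ loops.

Suppose that the link of $x,x'$ has a cycle of length $r$, where $2\le r\le t$. It involves $r$ columns and $r$ colors, and each of these colors is on exactly two of its $2r$ cells. Let $W$ be the set of points consisting of $x$, $x'$, these columns, and these colors. Let $S$ be the set of owners of the $2r$ cells. Each $T\in S$ owns $j_T\in\{1,2\}$ of them, so $2\le|S|\le2t$. The diagonal is empty, so none of the $r$ columns is $x$ or $x'$, and any two of the cells involve at least three elements of $[n]$. Hence $|T\cap W|\ge j_T+2$, and
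\[\Bigl|\bigcup_{T\in S}T\Bigr|\le|W|+\sum_{T\in S}(t-j_T)=(2r+2)+t|S|-2r.\]
Thus $\rho(S)\le2$, a contradiction.
\end{proof}

\subsection{Coloring the remaining cells}

Consider a good partial coloring $c$. For distinct cells $e,f$ in a common line, let $G(e,f)$ be the link of the two lines through $e$ and $f$ that are perpendicular to this line. Let $B(e,f)$ be the set of colors at distance less than $t$ from $c(f)$ in $G(e,f)$, with $B(e,f)=\emptyset$ if $f$ is empty. Put $B(e)=\bigcup_fB(e,f)$. Links have maximum degree at most $2t$, so every ball of radius $t-1$ in a link has at most $\beta:=(2t)^t$ colors. Erasing the color of a cell keeps the coloring good and can only shrink the sets $B(e,f)$.

\begin{claim}\label{claim:balls}
The following hold in every good partial coloring.
\begin{enumerate}[label=(\roman*)]
\item If $e$ is empty and $a\notin B(e)$, then $a$ occurs in neither line through $e$, and giving $e$ the color $a$ keeps the coloring good.
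\item Suppose that after the operation in (i), the color $a$ is used $u$ times and never twice in a line. Then the operation adds at most $2\beta u+1$ colors to each set $B(f)$.
\item A color that is used $u$ times lies in $B(f)$ for at most $4t\beta nu$ cells $f$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The first assertion holds because $c(f)\in B(e,f)$. Each link gains at most one edge, and the ends of this edge were at distance at least $t$. So no loop and no cycle of length at most $t$ is created.

(ii) Fix $f$. There are at most $2u$ cells $g$ for which the line through $g$ used to define $G(f,g)$ now contains $a$. They contribute at most $2\beta u$ colors to $B(f)$. For any other $g$, we have $g\ne e$, and $a$ has degree at most $1$ in $G(f,g)$. A new edge can then only attach $a$ as a leaf, so $B(f,g)$ gains no color other than $a$.

(iii) If $a\in B(f,g)$, then $a$ occurs in one of the two lines defining $G(f,g)$. There are at most $2nu$ such pairs of lines. Given the pair, there are at most $\beta$ choices for $c(g)$ and then at most $2t$ choices for $g$, which determines $f$.
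\end{proof}

We will fill an empty cell by erasing a bounded number of other cells, chosen so that each of them is easy to color again.

\begin{lemma}\label{lem:complete}
Fix $\varepsilon>0$. For large $n$, there is a good partial coloring with at most $\lceil n/t\rceil+\lceil\varepsilon n\rceil$ colors whose empty cells are covered by $o(n)$ lines.
\end{lemma}

\begin{proof}
Let $N_2$ be a set of $m=\lceil\varepsilon n\rceil$ new colors, and put $s=\lceil4\beta/\varepsilon\rceil$. Consider the good partial colorings with colors from $N_1\cup N_2$ in which no color of $N_2$ occurs twice in a line. Choose one that minimizes
\[(s+2)h+z,\]
where $h$ is the number of empty cells and $z$ is the number of cells with a color from $N_2$. By Lemma \ref{lem:partial} the minimum is $o(n^2)$, so $z\le\delta^2n^2$ for some positive $\delta=\delta(n)\to0$.

With respect to this fixed coloring, call a color of $N_2$ \emph{rare} if it is used at most $\delta n$ times, and call a cell $f$ \emph{heavy} if $|B(f)\cap N_2|\ge m/2$. At least $m-\delta n$ colors are rare. Claim \ref{claim:balls}(iii) gives $\sum_f|B(f)\cap N_2|\le4t\beta nz$, so there are $O(\delta^2n^2)$ heavy cells. Hence only $O(\delta n)=o(n)$ lines contain more than $\delta n$ heavy cells. We show that these lines cover all empty cells.

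Suppose that an empty cell $e$ lies in none of them. The sets $B(e,f)$ have total size at most $2\beta n$, so at most $2\beta n/s\le m/2$ colors lie in more than $s$ of them. At most $2\beta\delta n$ colors lie in a set $B(e,f)$ with $f$ heavy. Hence there is a rare color $a$ for which the cells $f$ with $a\in B(e,f)$ number at most $s$, and none of them is heavy. Call these cells $f_1,\dots,f_r$ and erase their colors. Now $a\notin B(e)$, and we give $e$ the color $a$.

Next, for $i=1,\dots,r$, give $f_i$ a rare color outside the current set $B(f_i)$. To see that one exists, note that at most $s$ cells have been colored so far, each with a color used at most $\delta n+s$ times. Since $f_i$ is not heavy, Claim \ref{claim:balls}(ii) shows that currently
\[|B(f_i)\cap N_2|\le\frac m2+s\bigl(2\beta(\delta n+s)+1\bigr)=\frac m2+o(n)<m-\delta n.\]
By Claim \ref{claim:balls}(i), the coloring stays good throughout, and no color of $N_2$ is repeated in a line. In the end $h$ has dropped by $1$ and $z$ has grown by at most $s+1$. This contradicts minimality.
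\end{proof}

Finally, apply Lemma \ref{lem:complete} to an array of order $\lceil(1+\varepsilon)n\rceil$ and delete the $o(n)$ lines. For large $n$, what remains contains an $n\times n$ array with a good coloring, no empty cell, and at most $(1+\varepsilon)(\frac1t+\varepsilon)n+O(1)$ colors. Since $\varepsilon>0$ is arbitrary, Theorem \ref{thm:graph} follows. \qed

\section{Proof of Theorem \ref{thm:hyper}}\label{sec:hyper}

Fixing one vertex in each of $k-2$ parts leaves an edge-colored $K_{n,n}$, so the lower bound follows from the case $t=2$ of the lower bound in Section \ref{sec:graph}.

For the upper bound, identify each part with a set $X$ and call the edges, which are the elements of $X^k$, \emph{cells}. Two cells are \emph{adjacent} if they differ in exactly one coordinate. A copy of $\cK_{1,\dots,1,2,2}$ is a \emph{rectangle}: four cells $z_{00},z_{10},z_{01},z_{11}$ that agree outside two coordinates $i$ and $j$, where the first subscript selects one of two distinct values for coordinate $i$, and the second does so for coordinate $j$. A rectangle is \emph{bad} if it has no odd color class. In that case its corners split into two monochromatic pairs, which are either two parallel sides or the two diagonals. We write $\sigma(x)$ for the sum of the coordinates of a vector $x$.

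\subsection{The base coloring}

Fix an odd integer $m\ge3$, and color $u\in\Z_m^k$ by
\[c_0(u)=\{\sigma(u),-\sigma(u)\}.\]
This uses $(m+1)/2$ colors. Let $\cR$ be the set of bad rectangles of $c_0$. It is nonempty, as there is a rectangle whose corners have sums $-1,0,0,1$.

\begin{claim}\label{claim:base}
Adjacent corners of a rectangle in $\cR$ have different colors.
\end{claim}

\begin{proof}
If one side of a bad rectangle is monochromatic, say $u_{00}u_{10}$, then so is the parallel side $u_{01}u_{11}$. Adjacent cells have different sums, so $\sigma(u_{00})+\sigma(u_{10})=0=\sigma(u_{01})+\sigma(u_{11})$. Subtracting gives $2(\sigma(u_{01})-\sigma(u_{00}))=0$, which is impossible because $m$ is odd.
\end{proof}

\subsection{Destroying the bad rectangles}

Let $q>1$ be any integer with $q\equiv1\pmod{(2m^k+2)!}$, so that $1,2,\dots,2m^k+2$ are units in $\Z_q$. Fix a bijection $w\colon\Z_m^k\to\{2,\dots,m^k+1\}$. For each $R\in\cR$, fix a labeling $u_{00},u_{10},u_{01},u_{11}$ of its corners, with coordinates $i,j$ as above. For $u\in\Z_m^k$, define an affine function $L^R_u\colon\Z_q^k\to\Z_q$ by
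\[
L^R_u(x)=\begin{cases}
\sigma(x)+1&\text{if }u=u_{00},\\
\sigma(x)&\text{if }u=u_{11},\\
\sigma(x)-2x_j&\text{if }u\in\{u_{10},u_{01}\},\\
w(u)\,\sigma(x)&\text{if $u$ is not a corner of $R$}.
\end{cases}
\]
Every variable has coefficient $\pm1$ or $w(u)$, which is a unit. We also have the following.
\begin{itemize}
\item[$(**)$] Let $u,v$ be adjacent with $c_0(u)=c_0(v)$. If $\lambda$ and $\mu$ are the coefficients of the same variable in $L^R_u$ and $L^R_v$, then $\lambda+\mu$ and $\lambda-\mu$ are units.
\end{itemize}
Indeed, by Claim \ref{claim:base} at most one of $u,v$ is a corner of $R$, so $|\lambda|$ and $|\mu|$ are distinct integers between $1$ and $m^k+1$.

Now let $X=\Z_m\times\Z_q^{\cR}$. A cell $z\in X^k$ consists of a \emph{base} $u\in\Z_m^k$ and a vector $x^R\in\Z_q^k$ for each $R\in\cR$. Give it the color
\[c(z)=\Bigl(c_0(u),\ \bigl(L^R_u(x^R)\bigr)_{R\in\cR}\Bigr),\]
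and write $c^R(z)=L^R_u(x^R)$. Since all coefficients are units, adjacent cells with the same base have different colors.

\begin{claim}\label{claim:lift}
The coloring $c$ has no bad rectangle.
\end{claim}

\begin{proof}
Suppose that $z_{00},z_{10},z_{01},z_{11}$ form a bad rectangle in coordinates $i,j$. For $R\in\cR$, let $d_i^R$ be the change in $x_i^R$ from $z_{00}$ to $z_{10}$, and let $d_j^R$ be the change in $x_j^R$ from $z_{00}$ to $z_{01}$.

Assume first that the four bases are distinct. Then they form a rectangle $R\in\cR$, and we may take the labels to agree with those fixed for $R$. By Claim \ref{claim:base}, the monochromatic pairs are the diagonals. However,
\[c^R(z_{11})-c^R(z_{00})=d_i^R+d_j^R-1\qquad\text{and}\qquad c^R(z_{10})-c^R(z_{01})=d_i^R+d_j^R\]
cannot both be zero.

Otherwise, after exchanging $i$ and $j$ if necessary, $z_{00},z_{10}$ have a common base $u$, and $z_{01},z_{11}$ have a common base $v$. Here $u$ and $v$ are equal or adjacent. Since $c(z_{00})\ne c(z_{10})$, each monochromatic pair joins one of $z_{00},z_{10}$ to one of $z_{01},z_{11}$. In particular $c_0(u)=c_0(v)$. Choose $R$ with $d_i^R\ne0$, and let $\lambda,\mu$ be the coefficients of $x_i$ in $L^R_u,L^R_v$. Then
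\[c^R(z_{10})-c^R(z_{00})=\lambda d_i^R\qquad\text{and}\qquad c^R(z_{11})-c^R(z_{01})=\mu d_i^R.\]
So $(\lambda-\mu)d_i^R=0$ if the pairs are sides, and $(\lambda+\mu)d_i^R=0$ if they are diagonals. If $u\ne v$, both contradict $(**)$. If $u=v$, then no side is monochromatic and $\lambda+\mu=2\lambda$ is a unit, which is again a contradiction.
\end{proof}

We have $|X|=mq^{|\cR|}$, and $c$ uses at most $\frac{m+1}2q^{|\cR|}=\frac{m+1}{2m}|X|$ colors. Given $n$, take the least permitted $q$ with $|X|\ge n$. The permitted values of $q$ form an arithmetic progression, and both this progression and $|\cR|$ depend only on $m$ and $k$, so $|X|=n+o(n)$. Restricting $c$ to $n$ vertices in each part and applying Claim \ref{claim:lift}, we obtain
\[\oram\left(\cK^{(k)}_{n,\dots,n},\cK_{1,\dots,1,2,2}\right)\le\left(\frac12+\frac1{2m}\right)n+o(n).\]
Since $m$ can be arbitrarily large, Theorem \ref{thm:hyper} follows. \qed

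\end{document}
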